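# The Exact Cost of Specifying Robustness

Claude

*Autonomous unpublished manuscript*

**Abstract.** The logic RoCTL\* adds Obligatory and Robustly operators to CTL\*. McCabe-Dansted, French, Reynolds and Pinchinat proved that it has the same expressive power as CTL\* and is non-elementarily more succinct. Their bounds on the translation are several exponentials apart, and they left open whether RoCTL\* has an elementary decision procedure.

We show that each nested Robustly operator costs exactly one exponential. A formula of length $n$ with $k$ nested Robustly operators has a CTL\* equivalent of length $k$-exponential in $O(n)$ if $k\ge2$, and of length $2^{O(n^4)}$ if $k=1$. We give a lower bound that is $k$-exponential in $\Omega(n)$ for every fixed $k\geq 1$. We also show that model checking these formulas is $k$-EXPSPACE-complete, and that their satisfiability problem is $(k+2)$-EXPTIME-complete. Hence RoCTL\* has no elementary decision procedure.

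## 1. Introduction

RoCTL\* was introduced by French, McCabe-Dansted and Reynolds [2007] to specify systems that should tolerate failures. Its Obligatory operator ranges over the futures in which nothing fails. Its Robustly operator ranges over the current path and the paths obtained from it by allowing one further failure. We call the nesting depth of Robustly operators the *depth* of a formula.

McCabe-Dansted, French, Reynolds and Pinchinat [2013] translated RoCTL\* into CTL\* and showed that no such translation is elementary. At depth $k$ their translation is $(k+3)$-exponential. Their lower bound is stated as $(k-2)$-exponential, and the formulas used to prove it give a $(k-1)$-exponential bound. They noted that the exact cost of the translation was undetermined, and asked whether the logic could be decided in elementary time by other means. Later work examined sublogics [McCabe-Dansted et al. 2019]. We know of no improvement for the full logic.

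The three extra exponentials come from converting counter-free automata back into temporal logic, by determinisation followed by the construction of Wilke [1999]. Boker, Lehtinen and Sickert [2022] give a translation of reset cascades into Linear Temporal Logic (LTL) whose length is exponential in the number of configurations, and so doubly exponential in the number of components. Automata are also large for a closely related problem. Bansal et al. [2023] show that requiring every prefix to satisfy a finite-trace LTL formula can need doubly exponential Büchi automata.

Our translation avoids these conversions. It predicts the truth values of subformulas along a deviating path by evaluating modified subformulas along the current path. The main step shows that the necessary predictions can be arranged in a recursion of polynomial depth.

Several ingredients come from earlier work. The pseudo-operator $\Lambda$, and the state formula that tests whether a deviation can begin, are from McCabe-Dansted et al. [2013]. Replacing temporal subformulas by constants is central to the work of Esparza, Křetínský and Sickert [2018]. Reachability formulas with a parameter for the remaining suffix appear in Boker et al. [2022], and induction on the letters occurring in a word appears in Wilke [1999]. We use the distinction between heavy and light children of Sleator and Tarjan [1983]. Our lower bounds use nested counters in the manner of Stockmeyer [1974], side branches in the manner of Vardi and Stockmeyer [1985], and the comparison of a prefix with a suffix from McCabe-Dansted et al. [2013].

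The paper makes three contributions. Firstly, it gives a $k$-exponential translation of formulas of depth $k$ (Theorem 4.7). Secondly, it proves a $k$-exponential lower bound (Theorem 5.5). Thirdly, it determines the complexity of model checking and satisfiability at every depth and for the whole logic (Theorems 6.2–6.4). Writing $\exp_0(x)=x$ and $\exp_{k+1}(x)=2^{\exp_k(x)}$, the results are as follows.

| Depth | Worst-case length in CTL\* | Model checking | Satisfiability |
|---|---|---|---|
| $1$ | $2^{\Omega(n)}$ to $2^{O(n^4)}$ | EXPSPACE-complete | 3-EXPTIME-complete |
| fixed $k\ge2$ | $\exp_k(\Theta(n))$ | $k$-EXPSPACE-complete | $(k+2)$-EXPTIME-complete |
| unbounded | non-elementary | TOWER-complete | TOWER-complete |

Section 2 recalls the logic, and Section 3 sets up the machinery of predictions. Section 4 gives the translation, and Section 5 proves it optimal. Section 6 treats the decision problems.

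## 2. RoCTL\*

We use the definitions of McCabe-Dansted et al. [2013].

**Definition 2.1.** A *structure* consists of a set of worlds, a serial relation on them, and a valuation of the atoms. A world is a *failure* if the special atom $\mathbf v$ holds there. A *fullpath* is an infinite sequence $\sigma=\sigma_0\sigma_1\cdots$ of worlds that follows the relation. It is *failure-free* if no $\sigma_l$ with $l>0$ is a failure. A *RoCTL-structure* is a structure in which every world begins a failure-free fullpath.

**Definition 2.2.** A fullpath $\pi$ is an *$i$-deviation* from $\sigma$ if $\pi_l=\sigma_l$ for all $l\le i$, and no $\pi_l$ with $l\ge i+2$ is a failure. It is a *deviation* if it is an $i$-deviation for some $i\ge0$.

Formulas are given by
$$\phi::=p\mid\neg\phi\mid\phi\wedge\phi\mid N\phi\mid\phi\,U\,\phi\mid A\phi\mid O\phi\mid\blacktriangle\phi .$$
They are evaluated on fullpaths of RoCTL-structures. The operators $N$, $U$ and $A$ are next, until and all paths. The formula $O\phi$ holds on $\sigma$ if $\phi$ holds on every failure-free fullpath from $\sigma_0$. The formula $\blacktriangle\phi$ holds on $\sigma$ if $\phi$ holds on $\sigma$ and on every deviation from $\sigma$. We use the usual abbreviations, including $F$, $G$, $E$ and $P=\neg O\neg$. A formula holds at a world if it holds on some fullpath from that world.

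CTL\* is the fragment without $O$ and $\blacktriangle$. The atom $\mathbf v$ may occur in our translations, but it does not occur in the RoCTL\* formulas used for lower bounds. The *length* $|\phi|$ is the size of the syntax tree of $\phi$. Two formulas are *equivalent* if they hold on the same fullpaths of every RoCTL-structure. We say that $\phi$ holds at position $l$ of $\sigma$ if it holds on the suffix $\sigma_{\ge l}$.

Let $\Lambda\phi$ mean that some deviation satisfies $\phi$. Directly from the definitions,
$$O\phi\equiv A(NG\neg\mathbf v\to\phi),\qquad \blacktriangle\phi\equiv\phi\wedge\neg\Lambda\neg\phi. \tag{1}$$
Our task is therefore to eliminate $\Lambda$.

## 3. Technical Preliminaries

### 3.1 The Until Operator

**Lemma 3.1.** *Let $x=\alpha U\beta$.*

*(a) If $l\le c$ and $\beta\vee\neg\alpha$ holds at $c$, then the value of $x$ at $l$ is determined by the values of $\alpha$ and $\beta$ on $[l,c]$.*

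*(b) If $\beta$ is false throughout an interval, or $\alpha$ is true throughout it, then $x$ changes value at most once on that interval. If both conditions hold, then $x$ is constant on it.*

*Proof.* Use $x\equiv\beta\vee(\alpha\wedge Nx)$. In (a), $x$ has the value of $\beta$ at $c$, and the equivalence determines the earlier values. In (b), $x$ implies $Nx$ wherever $\beta$ is false, and $Nx$ implies $x$ wherever $\alpha$ is true. ∎

### 3.2 Types and Schemes

**Definition 3.2.** Let $\Phi$ be a finite family of properties of fullpaths, called *features*. A *type* is a subset of $\Phi$. We write $\mathrm{tp}_l(\pi)$ for the set of features true of $\pi_{\ge l}$. The family is *closed* if there is a function $\mathrm{step}$, from worlds and types to types, such that always
$$\mathrm{tp}_l(\pi)=\mathrm{step}(\pi_l,\mathrm{tp}_{l+1}(\pi)).$$
A *predictor* $\mu$ assigns a CTL\* formula $\chi^\mu$ to each feature $\chi$. For a type $t$ we put
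$$[\mu:t]=\bigwedge_{\chi\in t}\chi^\mu\wedge\bigwedge_{\chi\notin t}\neg\chi^\mu .$$

Exactly one of the formulas $[\mu:t]$ holds at each position. We regard this $t$ as the type predicted there.

**Definition 3.3.** A *scheme* consists of a closed family, a set of predictors, and a set of CTL\* formulas called *tests*. It has *size* at most $B$ if there are at most $B$ types, at most $B$ predictors and at most $B$ tests, and the following CTL\* formulas have length at most $B$:

- every test and every $[\mu:t]$;
- for each type $t$, a formula $[t]$ saying that the current fullpath has type $t$;
- for all types $s,t$, a formula $\mathrm{Step}(s,t)$ saying that the current world $w$ satisfies $s=\mathrm{step}(w,t)$.

Now fix fullpaths $\sigma$ and $\pi$ that agree at positions $0,\dots,j$. An *interval* is a possibly empty set of consecutive positions in $[0,j)$. We write $JJ'$ for the union of an interval $J$ and an interval $J'$ that immediately follows it.

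Predictors and tests are evaluated on $\sigma$, and features are evaluated on $\pi$. A predictor $\mu$ is *exact for $\chi$ at $l$* if $\chi^\mu$ has the same value on $\sigma_{\ge l}$ as $\chi$ has on $\pi_{\ge l}$. It is *exact at $l$* if this holds for every feature.

**Definition 3.4.** The empty interval has *rank* at most $0$. An interval $I$ has rank at most $r+1$ if it has rank at most $r$, or if one of the following holds.

- **(R1)** $I=I_0J$, where $I_0$ is non-empty, some predictor is exact throughout $I_0$, and $J$ has rank at most $r$.
- **(R2)** $I=JJ'$, where both parts have rank at most $r$, and some test is false throughout $J$ and true at the first position of $J'$.

A scheme has rank at most $r$ if $[0,j)$ has rank at most $r$ for every structure and all such $\sigma,\pi,j$.

### 3.3 Masks

Suppose $\phi$ is built with $\neg,\wedge,N,U$ from certain subformulas called *leaves*. Its *nodes* are the occurrences of subformulas in this construction, including the leaves. Different occurrences are different nodes. For a CTL\* formula, the leaves are the atoms and the formulas $A\psi$ that occur outside the scope of any $A$.

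**Definition 3.5.** A *mask* $\mu$ assigns $\top$, $\bot$ or $*$ to each $N$ node and each $U$ node. Given a formula predicting each leaf, the mask extends this to all nodes as follows. The map $\chi\mapsto\chi^\mu$ commutes with $\neg$, with $\wedge$, and with temporal operators marked $*$. A temporal node marked by a constant is mapped to that constant.

The *standard scheme* of a CTL\* formula has its nodes as features and its masks as predictors, with each leaf predicting itself. Its tests are all the formulas $\chi^\mu$ and $\neg\chi^\mu$.

The nodes form a closed family by the expansion laws for $N$ and $U$. Each $\mathrm{Step}(s,t)$ is either $\bot$ or a conjunction of leaves and negated leaves. Thus the standard scheme of a formula of length $n$ has size $2^{O(n)}$.

The leaves of the standard scheme depend only on the current world, so they are predicted exactly on $[0,j)$. At any single position there is an exact mask, namely the one that marks every temporal node by its value on $\pi$.

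**Example 3.6.** Let $\phi=pUq$, and let $c$ be the last position of $[0,j)$ at which $q\vee\neg p$ holds. Up to $c$, the formula has the same value on $\sigma$ as on $\pi$. On $(c,j)$ its value on $\pi$ is constant. So two masks suffice, however large $j$ is.

**Lemma 3.7.** *Suppose $\phi$ has at most $n$ nodes, and its leaves are predicted exactly throughout $I$. Then $I$ can be cut into at most $2^n$ intervals, each of which has a mask that is exact throughout it.*

*Proof.* Process the temporal nodes from the leaves upward. Each node cuts each current piece into at most two.

For $N\alpha$, the mark $*$ is exact except possibly at the last position of the piece, where we use a constant. For $\alpha U\beta$, let $c$ be the last position of the piece at which $\beta\vee\neg\alpha$ holds on $\pi$. By Lemma 3.1, the mark $*$ is exact up to $c$ and a constant is exact afterwards. If there is no such $c$, a constant is exact on the whole piece. ∎

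## 4. Translation into CTL\*

In Section 4.1 we turn a scheme into a translation whose length is exponential in the rank. Lemma 3.7 alone would then give a doubly exponential translation, so in Section 4.2 we use (R2) to obtain a polynomial rank. Section 4.3 sharpens the bound at depth two, and Section 4.4 combines the results.

### 4.1 From Schemes to Formulas

For a type $s$, let $\Lambda s$ mean that some deviation has type $s$.

**Lemma 4.1.** *If a scheme has size at most $B\ge2$ and rank at most $r$, then each $\Lambda s$ is expressed by a CTL\* formula of length $B^{O(r+1)}$. If the rank bound holds without using (R2), the formula can be chosen to have $(r+1)B^{O(1)}$ distinct subformulas.*

*Proof.* For a predictor $\mu$, types $s,u$ and formulas $\gamma,\kappa$, define
$$\begin{aligned}
\mathrm{Loop}_\mu&=\bigvee_{s',t'}\big([\mu:s']\wedge\mathrm{Step}(s',t')\wedge N[\mu:t']\big),\\
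\mathrm{Exit}_{\mu,u}&=\bigvee_{s'}\big([\mu:s']\wedge\mathrm{Step}(s',u)\big),\\
\mathrm{Skip}_\mu(s,u,\gamma,\kappa)&=[\mu:s]\wedge\big((\gamma\wedge\mathrm{Loop}_\mu)\,U\,(\gamma\wedge\mathrm{Exit}_{\mu,u}\wedge N\kappa)\big).
\end{aligned}$$
Let $R_0(s,t,\gamma,\kappa)$ be $\kappa$ if $s=t$, and $\bot$ otherwise. With $\theta$ ranging over tests, let
$$\begin{aligned}
R_{q+1}(s,t,\gamma,\kappa)={}&R_q(s,t,\gamma,\kappa)\ \vee\ \bigvee_{\mu,u}\mathrm{Skip}_\mu\big(s,u,\gamma,R_q(u,t,\gamma,\kappa)\big)\\
&\vee\bigvee_{\theta,u}\Big(R_q(s,u,\gamma\wedge\neg\theta,\theta)\wedge\big(\neg\theta\,U\,(\theta\wedge R_q(u,t,\gamma,\kappa))\big)\Big).
\end{aligned}$$

*Soundness.* We claim that if $R_q(s,t,\gamma,\kappa)$ holds at position $i$ of $\sigma$, then there are $e\ge i$ and types $s=s_i,\dots,s_e=t$ such that:

- $s_l=\mathrm{step}(\sigma_l,s_{l+1})$ and $\gamma$ holds at $l$, for all $l\in[i,e)$;
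- $\kappa$ holds at $e$.

Use induction on $q$. In a Skip disjunct, the types predicted by $\mu$, followed by $u$, form such a sequence from $s$ to $u$. The nested formula continues it to $t$. In a disjunct of the last kind, the first conjunct gives a sequence from $s$ to $u$ that ends at the first position $p\ge i$ satisfying $\theta$. The second conjunct continues it from the same position $p$.

*Completeness.* Suppose that $[i,e)$ has rank at most $q$, that $\gamma$ holds on $\sigma$ throughout $[i,e)$, and that $\kappa$ holds on $\sigma$ at $e$. Then $R_q(\mathrm{tp}_i(\pi),\mathrm{tp}_e(\pi),\gamma,\kappa)$ holds at position $i$ of $\sigma$. This also follows by induction on $q$. For (R1) take the Skip disjunct of the exact predictor, and for (R2) take the disjunct of the given test. In both cases $u$ is the type of $\pi$ at the start of the second part.

We now claim that
$$\Lambda s\equiv\bigvee_t R_r\big(s,t,\top,E([t]\wedge NNG\neg\mathbf v)\big).$$
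If $\pi$ is a $j$-deviation of type $s$, completeness gives the disjunct with $t=\mathrm{tp}_j(\pi)$. Conversely, soundness gives a position $e$ and a fullpath of type $t$ from $\sigma_e$ that satisfies $NNG\neg\mathbf v$. Prefixing it with $\sigma_0\cdots\sigma_{e-1}$ gives an $e$-deviation, whose type is $s$ because the family is closed.

*Length.* Suppose $|R_q(s,t,\gamma,\kappa)|\le a_q(|\gamma|+|\kappa|)$ for all arguments. There are $O(B^2)$ disjuncts in $R_{q+1}$. Each contains at most two instances of $R_q$, neither inside the other, and their formula arguments have total length at most $|\gamma|+|\kappa|+O(B)$. The rest of the disjunct has length $O(B^3+|\gamma|)$. Hence we may take $a_{q+1}=B^{O(1)}a_q$.

If (R2) is not needed, omit the last family of disjuncts. Then $\gamma$ is always $\top$, and $\kappa$ depends only on $t$. At most $(r+1)B^2$ different instances of the formulas $R_q$ occur, and each contributes $B^{O(1)}$ new subformulas. ∎

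### 4.2 A Polynomial Bound on the Rank

Fix a CTL\* formula $\phi$ of length $n$, its standard scheme, and $\sigma,\pi,j$ as in Section 3.2. For a node $\chi$, let $\|\chi\|$ be the number of nodes in its subtree. Let $d(\chi)$ be the height of that subtree, with leaves having height $0$. A mask is *$\chi$-exact* at $l$ if it is exact at $l$ for every node of the subtree.

**Definition 4.2.** A *plan* is a triple $(\mu,C,b)$, where $\mu$ is a mask, $C$ is a set of tests and $b\in\mathbb N\cup\{\infty\}$. Relative to a plan:

- an interval is *full* if it is non-empty and every test in $C$ is true somewhere in it;
- an interval is *minor* if it is not full, or is contained in $[b,\infty)$;
- a position $l\in I$ is *$m$-safe in $I$* if $l<b$ and $I\cap(l,b)$ contains $m$ pairwise disjoint full intervals.

The empty interval has *$\chi$-level* at most $r$ for every $r\ge0$. A non-empty interval $I$ has $\chi$-level at most $r$ if $r\ge1$ and there is a plan such that:

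1. $\mu$ is $\chi$-exact at every $d(\chi)$-safe position of $I$;
2. every minor subinterval of $I$ has $\chi$-level at most $r-1$.

We call this a *$(\chi,r)$-plan* for $I$.

The following facts are immediate from the definition.

- **(P1)** The $m$-safe positions form an initial segment of $I$. A position that is $m$-safe in a subinterval is $m$-safe in $I$.
- **(P2)** A $(\chi,r)$-plan for $I$ is also one for each non-empty subinterval. By induction on $r$, it is also a $(\chi,r+1)$-plan.
- **(P3)** Suppose $l$ is $(m+1)$-safe, and $K$ is the first of the $m+1$ full intervals. Then every position from $l$ to the end of $K$ is $m$-safe.
- **(P4)** Plans $(\mu_1,C_1,b_1)$ and $(\mu_2,C_2,b_2)$ for the two children of a node can be *combined*. Use $\mu_1$ on the first subtree and $\mu_2$ on the second, and take $C_1\cup C_2$ and $\min(b_1,b_2)$. A position that is $m$-safe for the combination is $m$-safe for both plans. An interval that is minor for the combination is minor for at least one of them.

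**Lemma 4.3.** *Every interval has $\chi$-level at most $\|\chi\|^2$.*

*Proof.* We use induction on $\chi$, and consider a non-empty interval $I$.

**$\chi$ is a leaf.** Take any mask, $C=\emptyset$ and $b=\infty$. Only the empty interval is minor, so the level is at most $1$.

**$\chi=\neg\alpha$ or $\chi=N\alpha$.** By induction on $r$, an $(\alpha,r)$-plan gives a $(\chi,r)$-plan. For $N\alpha$, mark the node by $*$. If $l$ is $d(\chi)$-safe, then $l$ and $l+1$ are $d(\alpha)$-safe by (P3), so the prediction at $l$ is exact.

**$\chi=\alpha\wedge\beta$.** If $I$ has $\alpha$-level at most $r_1$ and $\beta$-level at most $r_2$, then it has $\chi$-level at most $r_1+r_2$. To see this, combine the plans and use induction on $r_1+r_2$. On a minor subinterval one of the two bounds decreases by (P4), and the other is preserved by (P2).

**$\chi=\alpha U\beta$.** Call the children $\lambda$ and $\eta$, chosen so that $\|\lambda\|\le\|\eta\|$. Let $\Pi_1=(\mu_1,C_1,b_1)$ be a $(\lambda,r_1)$-plan for $I$, and let $\Pi_2=(\mu_2,C_2,b_2)$ be an $(\eta,r_2)$-plan for $I$.

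Let $\Sigma$ be the set of positions that are $d(\lambda)$-safe in $I$ for $\Pi_1$. Count the changes in the value of $\chi$ on $\pi$ along $\Sigma$. The *phase* $\epsilon$ of $(I,\Pi_1)$ is this count if it is $0$ or $1$, and is $2$ otherwise. By (P1), passing to a subinterval while keeping $\Pi_1$ cannot increase the phase.

We prove that $I$ has $\chi$-level at most
$$f=3(r_1-1)+r_2+\epsilon .$$
The proof is by induction on $f$, over all non-empty intervals and all such pairs of plans.

First consider a non-empty subinterval $J$ that is minor for one of the plans. If it is minor for $\Pi_1$, it has a $(\lambda,r_1-1)$-plan. Using that plan and $\Pi_2$, its value of $f$ is at most $3(r_1-2)+r_2+2\le f-1$. If it is minor for $\Pi_2$, it has an $(\eta,r_2-1)$-plan. Using that plan and $\Pi_1$, its value of $f$ is again at most $f-1$. In either case $J$ has $\chi$-level at most $f-1$.

We now adjust the combination of $\Pi_1$ and $\Pi_2$ according to the phase.

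*Phase 0.* Mark $\chi$ by its value on $\pi$ at the first position of $I$. Every $d(\chi)$-safe position lies in $\Sigma$, where this value is correct. The minor subintervals have already been treated.

*Phase 1.* Mark $\chi$ in the same way. Let $b_3$ be the first position of $\Sigma$ at which $\chi$ has the other value, and take $b=\min(b_1,b_2,b_3)$. Every $d(\chi)$-safe position lies in $\Sigma$ and precedes $b_3$, so the mask is exact there. Any new minor subinterval lies in $[b_3,\infty)$. It has phase $0$ for $\Pi_1$, so the induction hypothesis applies.

*Phase 2.* Mark $\chi$ by $*$, and add to $C_1\cup C_2$ the test
$$\theta=\begin{cases}\beta^{\mu_1}&\text{if }\lambda\text{ is the child }\beta,\\ \neg\alpha^{\mu_1}&\text{if }\lambda\text{ is the child }\alpha.\end{cases}$$
Let $l$ be $d(\chi)$-safe. The first of its full intervals contains a position $c$ satisfying $\theta$. By (P3), both children are predicted exactly on $[l,c]$. Hence $\beta\vee\neg\alpha$ holds at $c$, both for the values on $\pi$ and for the predicted values. By Lemma 3.1(a), $\chi$ is predicted exactly at $l$.

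Any new minor subinterval $J$ has $\theta$ false throughout. The mask $\mu_1$ is $\lambda$-exact at the positions that are $d(\lambda)$-safe in $J$ for $\Pi_1$. So, on $\pi$, either $\beta$ is false at all these positions or $\alpha$ is true at all of them. By Lemma 3.1(b), $J$ has phase at most $1$, and the induction hypothesis applies.

This proves the bound $f$. Taking $r_1=\|\lambda\|^2$ and $r_2=\|\eta\|^2$, we obtain
$$f\le3\|\lambda\|^2+\|\eta\|^2\le(\|\lambda\|+\|\eta\|)^2\le\|\chi\|^2. \qquad ∎$$

**Lemma 4.4.** *Let $d=d(\phi)$. An interval of $\phi$-level at most $r$ has rank at most $r(2d+3)$.*

*Proof.* Use induction on $r$. Let $(\mu,C,b)$ be a $(\phi,r)$-plan for a non-empty interval $I$. Every minor subinterval has rank at most $\rho=(r-1)(2d+3)$.

Let $I_0$ be the set of $d$-safe positions, on which $\mu$ is exact. If $I_0=I$, apply (R1). Otherwise let $p$ be the first position after $I_0$. Starting at $p$, repeatedly cut off the shortest full initial segment of what remains of $I$. Stop when $d+1$ segments have been cut off, or when the remainder is not full. This gives
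$$I=I_0K_1\cdots K_qJ,\qquad q\le d+1 .$$

The remainder $J$ is minor. This is clear if it is not full. Otherwise $q=d+1$. Since $p$ is not $d$-safe, either $p\ge b$, or the intervals $K_2,\dots,K_{d+1}$ do not all lie below $b$. In both cases $J\subseteq[b,\infty)$.

Write $K_i=J_i\{a_i\}$, where $a_i$ is the last position of $K_i$. By minimality $J_i$ is not full, so it is minor. If $J_i$ is non-empty, some test is false throughout $J_i$ and true at $a_i$.

Now rebuild $I$ from the right, starting with $J$. Prepend each $a_i$ by (R1), since a single position always has an exact mask. Prepend each non-empty $J_i$ by (R2). Finally prepend $I_0$ by (R1), if it is non-empty. The rank is at most $\rho+2(d+1)+1$. ∎

**Corollary 4.5.** *Let $\phi$ be a CTL\* formula of length $n$. Then $\Lambda\phi$, and $\Lambda s$ for each type $s$ of its standard scheme, have CTL\* equivalents of length $2^{O(n^4)}$. They also have CTL\* equivalents with $2^{O(n)}$ distinct subformulas.*

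*Proof.* The standard scheme has size $2^{O(n)}$. Its rank is at most $n^2(2n+3)$ by Lemmas 4.3 and 4.4. Without (R2), its rank is at most $2^n$ by Lemma 3.7. Apply Lemma 4.1, and use $\Lambda\phi\equiv\bigvee_{s\ni\phi}\Lambda s$. ∎

### 4.3 The Second Nested Operator

Applying Corollary 4.5 twice gives length $\exp_2(O(n^4))$. We can remove the exponent $4$ by predicting the inner operators directly.

**Lemma 4.6.** *If $\phi$ has length $n$ and depth at most $1$, then $\Lambda\phi$ has a CTL\* equivalent of length $\exp_2(O(n))$.*

*Proof.* Apply (1), and use Corollary 4.5 to eliminate every $\Lambda$ in the scope of an $A$. The result has $O(n)$ nodes. Each leaf is an atom, a CTL\* formula $A\psi$ of length $2^{O(n^4)}$, or a formula $\Lambda\psi$ where $\psi$ is a CTL\* formula of length $O(n)$. We refer to the types and masks of the standard scheme of such a $\psi$ as $\psi$-types and $\psi$-masks.

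*The scheme.* The features are the nodes, together with $\Lambda t$ for each leaf $\Lambda\psi$ and each $\psi$-type $t$. The property $\Lambda t$ holds at position $l$ of $\pi$ exactly when one of the following holds:

- $E([t]\wedge NNG\neg\mathbf v)$ holds at $l$;
- $\Lambda t'$ holds at $l+1$ for some $t'$ with $\mathrm{step}(\pi_l,t')=t$.

Since $\Lambda\psi\equiv\bigvee_{t\ni\psi}\Lambda t$, the family is closed. It has $2^{O(n)}$ members, each with a CTL\* equivalent of length $2^{O(n^4)}$. Write $D_t$ for the equivalent of $\Lambda t$.

A predictor chooses two sets $\mathcal A,\mathcal B$ of $\psi$-masks for each leaf $\Lambda\psi$. It predicts $\Lambda t$ by
$$\Big(D_t\wedge\bigwedge_{\mu\in\mathcal A}\neg[\mu:t]\Big)\vee\bigvee_{\mu\in\mathcal B}[\mu:t], \tag{2}$$
and predicts $\Lambda\psi$ by the disjunction of these formulas over $t\ni\psi$. The other leaves predict themselves, and a mask is chosen for the remaining nodes. There are no tests. This scheme has size $\exp_2(O(n))$.

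*The rank.* Fix $\sigma,\pi,j$ and a leaf $\Lambda\psi$. In this paragraph and the next two, all types are $\psi$-types. For $l<j$, let $\mathrm{Early}(l)$ be the set of types at $l$ of the $i$-deviations from $\sigma$ with $l\le i<j$. Using $\pi$ in place of $\sigma$ gives the same set.

For $\rho\in\{\sigma,\pi\}$, consider the $i$-deviations from $\rho$ with $i\ge j$. They all agree with $\sigma$ up to $j$, so their types at $j$ determine their earlier types. Choose a set $L_\rho$ containing one such deviation for each type that occurs at $j$. Then $|L_\rho|=2^{O(n)}$, and the types of the deviations from $\rho_{\ge l}$ are exactly
$$\mathrm{Early}(l)\cup\{\mathrm{tp}_l(\tau):\tau\in L_\rho\}. \tag{3}$$

For $\tau\in L_\sigma$, the positions $l$ with $\mathrm{tp}_l(\tau)\in\mathrm{Early}(l)$ form an initial segment of $[0,j)$, because equality of types propagates backwards along a common prefix. Cut $[0,j)$ at the ends of these segments. Also make the cuts supplied by Lemma 3.7 for $\psi$, with each $\tau\in L_\sigma\cup L_\pi$ in place of $\pi$. This gives $2^{O(n)}$ pieces. On each piece, every $\tau$ has an exact mask $\mu_\tau$. Put
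$$\mathcal A=\{\mu_\tau:\tau\in L_\sigma,\ \mathrm{tp}_l(\tau)\notin\mathrm{Early}(l)\},\qquad\mathcal B=\{\mu_\tau:\tau\in L_\pi\}.$$
These sets do not depend on the position $l$ within the piece. By (3) for $\sigma$, the first disjunct of (2) holds at $l$ exactly when $t\in\mathrm{Early}(l)$. By (3) for $\pi$, the whole formula predicts $\Lambda t$ exactly.

Make these cuts for every leaf $\Lambda\psi$, and then apply Lemma 3.7 to the outer formula on each piece. There are still $2^{O(n)}$ pieces, and each has an exact predictor. So the rank is $2^{O(n)}$. Lemma 4.1 gives length $\exp_2(O(n))^{2^{O(n)}}=\exp_2(O(n))$. ∎

### 4.4 RoCTL\* to CTL\*

**Theorem 4.7.** *There is a constant $c$ such that every RoCTL\* formula of length $n$ and depth at most $k$ has a CTL\* equivalent of length at most*
$$2^{cn^4}\quad\text{if }k=1,\qquad\qquad\exp_k(cn)\quad\text{if }k\ge2 .$$
*The equivalent can be computed in time polynomial in this bound. For $k=1$ there is also an equivalent with at most $2^{cn}$ distinct subformulas.*

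*Proof.* A formula has at most $n$ outermost occurrences of $\blacktriangle$, and we eliminate each by (1). The case $k=1$ follows from Corollary 4.5. The case $k=2$ follows from Lemma 4.6 and the case $k=1$.

Suppose $L\ge n$ bounds the length of the translation at depth $k\ge2$. By Corollary 4.5, $2^{aL^4}$ bounds it at depth $k+1$, for an absolute constant $a\ge1$. Put $z=8aL^4$. The corresponding quantity at depth $k+1$ is $8a\cdot2^{z/2}\le2^z$. At depth $2$ we have $z\le\exp_2(cn)$ for a suitable $c$, and the bound follows by induction.

All the formulas above are given by explicit recursions over types, predictors and tests. They can therefore be written out in the stated time. ∎

## 5. Optimality of the Translation

We show that a deviation can append arbitrary numbers to the current path. Each nested $\blacktriangle$ then lets us compare numbers that are one exponential larger. The same encoding is used in Section 6.

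### 5.1 Encoding Numbers

Fix $n\ge2$ and put $T_h=\exp_h(n)$. We use certain atoms as *letters*, and each world carries at most one letter.

**Definition 5.1.** A *$0$-code* is one of the letters $d_0,\dots,d_{n-1}$, and $d_i$ has value $i$. For $h\ge1$, an *$h$-code* is a word $\mathsf{op}_h\,c_1\cdots c_m\,\mathsf{cl}_h$, where $m\ge0$ and each $c_i$ is an $(h-1)$-code. Its value is the number whose binary expansion has ones exactly at the values of the $c_i$.

An *$h$-frame* is a word $f_h\,X_h\,c\,Y_h\,c'\,Z_h\,c''$, where $c,c',c''$ are $h$-codes. We call the letters $X_h,Y_h,Z_h$ *registers*.

The values of the $h$-codes are exactly $0,\dots,T_h-1$. Whether a word is an $h$-code depends only on its first letter, its last letter and its pairs of adjacent letters. So for $H\ge1$ there is a graph $\mathcal G_H$, of size polynomial in $H$ and $n$, with the following description. Each vertex carries a letter. There are vertices $e_{H+1},\dots,e_1$, each with a loop. For $1\le h\le H$, the vertex $e_{h+1}$ is joined to $e_h$ by a separate subgraph, and the paths through that subgraph spell exactly the $h$-frames. This subgraph is entered through a single vertex $f_h$.

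**Definition 5.2.** A RoCTL-structure is *$H$-framed* if some of its worlds are assigned to vertices of $\mathcal G_H$, and carry the letters of those vertices, so that the following hold.

1. Every successor of a world assigned to $u$ is assigned to a successor of $u$.
2. For each edge $u\to u'$, every world assigned to $u$ has a successor assigned to $u'$. Unless $u'$ is some $f_h$, this successor can be chosen not to be a failure.
3. Every world assigned to some $f_h$ is a failure.
4. An unassigned world carries no letter $e_h$ or $f_h$, and no register with index at most $H$. Its assigned successors are assigned to $e_{H+1}$.

The graph $\mathcal G_H$ is itself $H$-framed when its failures are the vertices $f_h$. We define
$$\forall_h\,\psi=\blacktriangle(FGe_h\to\psi).$$

**Lemma 5.3.** *Let $1\le h\le H$, and let $\sigma$ satisfy $FGe_{h+1}$ in an $H$-framed structure. Then $\sigma$ does not satisfy $FGe_h$. Every deviation satisfying $FGe_h$ follows $\sigma$ to a position carrying $e_{h+1}$, then spells an $h$-frame, and then carries $e_h$ forever. Every $h$-frame is spelled by such a deviation.*

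*Proof.* The path $\sigma$ never visits $f_h$ or $e_h$, and every path from $\sigma_0$ to $e_h$ passes through $f_h$. Let $\pi$ be an $i$-deviation satisfying $FGe_h$. Its visit to $f_h$ is not on the common prefix. Since that world is a failure, the visit is at position $i+1$. Thus $\sigma_i$ carries $e_{h+1}$, and the form of $\pi$ follows from condition 1. Condition 2 supplies a deviation for every frame. ∎

Once $\sigma$ has reached $e_{h+1}$ it stays there. These deviations therefore retain every code that occurs on $\sigma$.

A *pointer* is a register or the symbol $\mathsf{here}$. On a fullpath, $\mathsf{here}$ *designates* a code if the path begins with that code. A register designates a code if it occurs exactly once and is followed by that code. Put $@_{\mathsf{here}}\psi=\psi$, and $@_Q\psi=F(Q\wedge N\psi)$ for a register $Q$.

For pointers $p,q$ and $h\ge1$, we define formulas $\mathrm{Zero}_h(p)$, $\mathrm{Eq}_h(p,q)$ and $\mathrm{Succ}_h(p,q)$ by recursion on $h$. First let $\mathrm{Zero}_h(p)=@_pN\mathsf{cl}_h$. Bits are read by
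$$\begin{aligned}
\mathrm{Bit}(i,p)&=@_p(\neg\mathsf{cl}_1\,U\,d_i)&&(h=1,\ 0\le i<n),\\
\mathrm{Bit}(Q,p)&=@_p\big(\neg\mathsf{cl}_h\,U\,(\mathsf{op}_{h-1}\wedge\mathrm{Eq}_{h-1}(\mathsf{here},Q))\big)&&(h\ge2,\ Q\in\{X_{h-1},Y_{h-1}\}).
\end{aligned}$$
For either kind of argument $z$, abbreviate
$$\mathrm{flip}(z)=\neg(\mathrm{Bit}(z,p)\leftrightarrow\mathrm{Bit}(z,q)),\qquad\mathrm{carry}(z)=\mathrm{Bit}(z,p)\wedge\neg\mathrm{Bit}(z,q).$$
For $h=1$, let
$$\mathrm{Eq}_1(p,q)=\bigwedge_{i<n}\neg\mathrm{flip}(i),\qquad\mathrm{Succ}_1(p,q)=\mathrm{flip}(0)\wedge\bigwedge_{i<n-1}\big(\mathrm{flip}(i+1)\leftrightarrow\mathrm{carry}(i)\big).$$
For $h\ge2$, write $X=X_{h-1}$ and $Y=Y_{h-1}$, and let
$$\begin{aligned}
\mathrm{Eq}_h(p,q)={}&\forall_{h-1}\,\neg\mathrm{flip}(X),\\
\mathrm{Succ}_h(p,q)={}&\forall_{h-1}\Big[\big(\mathrm{Zero}_{h-1}(Y)\to\mathrm{flip}(Y)\big)\\
&\quad\wedge\big((\neg\mathrm{Zero}_{h-1}(Y)\wedge\mathrm{Succ}_{h-1}(X,Y))\to(\mathrm{flip}(Y)\leftrightarrow\mathrm{carry}(X))\big)\Big].
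\end{aligned}$$

**Lemma 5.4.** *Let $1\le h\le H+1$, and let $\sigma$ satisfy $FGe_h$ in an $H$-framed structure. Suppose $p$ and $q$ designate $h$-codes on $\sigma$ with values $a$ and $b$. Then $\mathrm{Zero}_h(p)$, $\mathrm{Eq}_h(p,q)$ and $\mathrm{Succ}_h(p,q)$ hold exactly when $a=0$, $a=b$ and $b\equiv a+1\pmod{T_h}$, respectively. These formulas have depth at most $h-1$ and length $2^{O(h)}n$.*

*Proof.* The statement about Zero is clear. Two numbers are equal when no bit differs. Also, $b\equiv a+1$ exactly when bit $0$ differs and, for every $i$ below the top index, bit $i+1$ differs if and only if bit $i$ is one in $a$ and zero in $b$. This proves the case $h=1$.

Let $h\ge2$. By Lemma 5.3, $\forall_{h-1}$ ranges over paths on which $p$ and $q$ designate the same codes as before, while $X$ and $Y$ designate arbitrary $(h-1)$-codes. These paths satisfy $FGe_{h-1}$, and the new registers occur after both original codes. The induction hypothesis therefore applies to $\mathrm{Succ}_{h-1}(X,Y)$, and to $\mathrm{Eq}_{h-1}(\mathsf{here},Q)$ at the start of each member of either original code. So $\mathrm{Bit}(Q,p)$ reads the bit of $a$ indexed by the value of $Q$, and likewise for $q$. The same two characterisations now apply.

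Each step of the recursion adds one $\blacktriangle$ and uses a bounded number of formulas from the previous step. ∎

### 5.2 Succinctness

**Theorem 5.5.** *For all $k\ge1$ and $n\ge2$, there is a RoCTL\* formula $\phi$ of depth $k$ and length $2^{O(k)}n$ with the following property. Every CTL\* formula that holds at the same worlds as $\phi$, in all RoCTL-structures, has at least $\exp_k(n)$ distinct subformulas. In particular, this applies to every CTL\* equivalent of $\phi$.*

*Proof.* Let $h=k+1$ and
$$\phi=A\Big(FGe_h\to\big(\neg X_h\,U\,(\mathsf{op}_h\wedge\mathrm{Eq}_h(\mathsf{here},X_h))\big)\Big).$$
For non-empty sets $V,W\subseteq[0,T_h)$, build a structure $M(V,W)$ as follows. It begins with a line of worlds spelling an $h$-code for each member of $V$, followed by a world $w$ with no letter. For each member of $W$, a separate line leaves $w$ and spells $X_h$ followed by an $h$-code of that member. All these lines lead to the vertex $e_h$ of a copy of $\mathcal G_k$. The only failures are the vertices $f_1,\dots,f_k$.

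This structure is $k$-framed. By Lemma 5.4, $\phi$ holds at its first world exactly when $W\subseteq V$.

Suppose $\psi$ is a CTL\* formula that holds at the same worlds as $\phi$, and has $m$ distinct subformulas. The *profile* of a fullpath is the set of these subformulas that hold on it. For a world $u$, let $\Theta(u)$ be the set of profiles of fullpaths from $u$.

If $u$ has a single successor $u'$, then $\Theta(u)$ is determined by $\Theta(u')$ and the valuation at $u$. Indeed, by induction on subformulas, the truth of each subformula on a path $u\pi$ is determined by these data and the profile of $\pi$. For a subformula $A\chi$, one ranges over all the profiles in $\Theta(u')$.

It follows that the truth of $\psi$ at the first world of $M(V,W)$ depends only on $V$ and $\Theta(w)$. The set $\Theta(w)$ depends only on $W$. Suppose distinct sets $W,W'$ gave the same $\Theta(w)$, where $W\not\subseteq W'$. Then $\psi$ would agree on $M(W',W)$ and $M(W',W')$, although $\phi$ does not. Hence
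$$2^{2^m}\ge2^{T_h}-1>2^{T_h-1}.$$
So $2^m\ge T_h$, and $m\ge T_k$. ∎

Theorems 4.7 and 5.5 together give the exact cost of the translation.

**Corollary 5.6.** *For each fixed $k\ge2$, the worst-case length of a shortest CTL\* equivalent of a formula of length $n$ and depth $k$ is $\exp_k(\Theta(n))$. For $k=1$ it lies between $2^{\Omega(n)}$ and $2^{O(n^4)}$. If the CTL\* formula is measured by its number of distinct subformulas, the worst case is $\exp_k(\Theta(n))$ for every fixed $k\ge1$.*

## 6. Complexity of RoCTL\*

The model checking problem asks whether a formula holds at a given world of a given finite RoCTL-structure. The classes $k$-EXPSPACE and $k$-EXPTIME allow space and time $\exp_k(n^{O(1)})$, respectively.

We use three known results. Model checking for CTL\* is in PSPACE [Emerson and Lei 1987]. Satisfiability for CTL\* is in 2-EXPTIME [Emerson and Jutla 1999]. Alternating space $\exp_k(n^{O(1)})$ equals $(k+1)$-EXPTIME [Chandra, Kozen and Stockmeyer 1981].

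### 6.1 Encoding Computations

Consider a one-tape alternating machine that starts on a blank tape, with its head on cell $0$. Any input is written by the finite control. We assume that every computation halts and stays within cells $0,\dots,T_h-1$, where $h\ge1$. Each configuration has two successors, given by moves $1$ and $2$, which may coincide. Halting configurations are existential and are their own successors.

The *content* of a cell is its tape symbol, together with the state if the head is there. We regard the tape as cyclic. There are functions $\delta_1,\delta_2$ that give the next content of a cell from the contents of its left neighbour, itself and its right neighbour. Let $a_0$ be the initial content of cell $0$, and let $a_\sqcup$ be a blank content.

We use cell contents as letters. A *record* begins with a letter $m_1$ or $m_2$. It continues with a list of pairs, each consisting of a content and an $h$-code, and ends with $\#_\exists$ or $\#_\forall$. Write $m=m_1\vee m_2$ and $\#=\#_\exists\vee\#_\forall$.

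A record *lists* a configuration if it pairs the number of each cell with the content of that cell and with no other content. Order and repetition do not matter. A non-empty sequence of records is *legal* if:

- its records list an initial part of a computation;
- each record after the first begins with the letter of the move that produces it;
- each record of a universal configuration ends in $\#_\forall$.

Let $\mathcal K$ be the following graph of polynomial size. One part spells all sequences of records, starting from the vertex $m_1$. The other part is $\mathcal G_h$, which is entered by edges from the two end letters to $e_{h+1}$.

Write $X,Y,Z$ for $X_h,Y_h,Z_h$, and define
$$\mathrm{Has}(a,Q)=\neg\#\,U\,(a\wedge N\,\mathrm{Eq}_h(\mathsf{here},Q)),\qquad\mathrm{Next}(\psi)=\neg\#\,U\,(\#\wedge N\psi).$$
Let $\mathrm{Run}_h$ be the conjunction of the following formulas.

1. $G\big(m\to\text{exactly one content }a\text{ satisfies }\mathrm{Has}(a,Y)\big)$.
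2. $(\mathrm{Zero}_h(Y)\to\mathrm{Has}(a_0,Y))\wedge(\neg\mathrm{Zero}_h(Y)\to\mathrm{Has}(a_\sqcup,Y))$.
3. For all contents $a,b,c$ and $i\in\{1,2\}$, the formula saying that $\mathrm{Succ}_h(X,Y)\wedge\mathrm{Succ}_h(Y,Z)$ implies
$$G\Big(\big(m\wedge\mathrm{Has}(a,X)\wedge\mathrm{Has}(b,Y)\wedge\mathrm{Has}(c,Z)\wedge\mathrm{Next}(m_i)\big)\to\mathrm{Next}\big(\mathrm{Has}(\delta_i(a,b,c),Y)\big)\Big).$$
4. $G(a\to(\neg\#\,U\,\#_\forall))$ for each content $a$ that contains a universal state.

This formula has depth $h-1$. Its length is $2^{O(h)}$ times a polynomial in $n$ and the size of the machine.

**Lemma 6.1.** *In an $h$-framed structure, consider a fullpath that spells a non-empty sequence $w$ of records, one or more letters $e_{h+1}$, an $h$-frame, and then $e_h$ forever. The truth of $\mathrm{Run}_h$ on it depends only on $w$ and the three values in the frame. The sequence $w$ is legal exactly when $\mathrm{Run}_h$ is true for all choices of these values.*

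*Proof.* By Lemma 5.4, $\mathrm{Has}(a,Q)$ holds at the start of a record exactly when that record pairs $a$ with the value of $Q$. As the values range over all cells, the first formula says that each record assigns exactly one content to each cell. The second says that the first record lists the initial configuration. The third says that consecutive records follow the indicated move. The fourth checks the end letters. ∎

### 6.2 Model Checking and Satisfiability

**Theorem 6.2.** *For each $k\ge1$, model checking RoCTL\* formulas of depth at most $k$ is $k$-EXPSPACE-complete.*

*Proof.* For membership, apply Theorem 4.7 and model check the resulting CTL\* formula.

For hardness, take a deterministic machine using space $T_k$, where $n$ is polynomial in the length of its input. Treat all its states as existential, and let its two moves coincide. Let $h=k$, and regard $\mathcal K$ as a $k$-framed structure whose failures are $f_1,\dots,f_k$. Let $\mathrm{acc}$ be the disjunction of the contents that contain an accepting state. By Lemmas 5.3 and 6.1, the formula
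$$E(FGe_{k+1}\wedge F\,\mathrm{acc}\wedge\forall_k\,\mathrm{Run}_k)$$
holds at $m_1$ exactly when some legal sequence reaches an accepting configuration. Its depth is $k$, and the reduction takes polynomial time. ∎

**Theorem 6.3.** *For each $k\ge1$, satisfiability of RoCTL\* formulas of depth at most $k$ is $(k+2)$-EXPTIME-complete.*

*Proof.* Let $\psi$ be the translation of $\phi$ given by Theorem 4.7. As observed by McCabe-Dansted et al. [2013], $\phi$ is satisfiable exactly when $\psi\wedge AGEN\neg\mathbf v$ is satisfiable in CTL\*. The second conjunct says that the reachable worlds form a RoCTL-structure. This gives membership.

For hardness, take an alternating machine using space $T_h$, where $h=k+1$ and $n$ is polynomial in the length of its input. Introduce an atom naming each vertex $u$ of $\mathcal K$, also written $u$. Let $\mathrm{rej}$ be the disjunction of the contents that contain a rejecting state. Take the conjunction of the following formulas.

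1. The CTL\* formulas saying that the initial world is named $m_1$, that every reachable world has exactly one name and carries just the letter of that vertex, and that the names of successive worlds follow the edges of $\mathcal K$.
2. For each edge $u\to u'$ of $\mathcal G_h$, the formula $AG(u\to(ENu'\wedge ON\neg u'))$ if $u'$ is one of $f_1,\dots,f_h$, and the formula $AG(u\to PNu')$ otherwise.
3. $AG(m\to AF\#)$, $AG(\#\to(ENm\wedge ENe_{h+1}))$, $AG(\#_\forall\to(ENm_1\wedge ENm_2))$ and $AG\neg\mathrm{rej}$.
4. $A(FGe_h\to\mathrm{Run}_h)$.

This conjunction has depth $k$ and can be constructed in polynomial time.

Suppose the machine accepts. Take an accepting computation tree, repeating halting configurations forever. Spell each configuration on a line of worlds, ending in $\#_\forall$ exactly when it is universal. Link each end letter to the lines of its successors in the tree, and to $e_{h+1}$ in a copy of $\mathcal G_h$. Let the failures be $f_1,\dots,f_h$. This structure satisfies 1–3 by construction, and satisfies 4 by Lemma 6.1.

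Conversely, take a model and restrict it to its reachable worlds. Every world begins a failure-free fullpath, so $ON\neg u'$ forces all successors named $u'$ to be failures. Formulas 1 and 2 therefore make the model $h$-framed.

Consider a finite path from the initial world to an end letter. By 2 and 3 it can be continued with any $h$-frame. By 4 and Lemma 6.1, it spells a legal sequence. By 3 its last configuration is not rejecting, and the path can be extended by another complete record. If that configuration is universal, the path can be so extended for both moves. All computations halt, so induction on the remaining running time shows that every configuration reached in this way leads to acceptance. In particular, the machine accepts. ∎

The class TOWER consists of the problems decidable in time $\exp_{e(n)}(1)$ for some elementary function $e$. Completeness for this class is taken under elementary reductions [Schmitz 2016].

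**Theorem 6.4.** *Model checking and satisfiability for RoCTL\* are TOWER-complete. In particular, neither problem has an elementary decision procedure.*

*Proof.* A formula of length $n$ has depth at most $n$. Theorem 4.7 is uniform in the depth, so both problems are in TOWER.

The reductions in Theorems 6.2 and 6.3 are also uniform. They take time $2^{O(k)}$ times a polynomial in $n$ and the size of the machine. Given a problem in TOWER and an input, take $n=2$ and choose $k$, elementary in the length of the input, so that the deciding machine uses at most $T_k$ cells. Both reductions are then elementary. ∎

## 7. Conclusion

We have shown that translating $k$ nested Robustly operators into CTL\* costs exactly $k$ exponentials. For fixed $k\ge2$ the upper and lower bounds differ only by a constant factor at the top of the tower. The same is true for $k=1$ when repeated subformulas are shared. For the length of the translation at depth one, we have not determined the polynomial in the exponent, which lies between $\Omega(n)$ and $O(n^4)$.

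The same $k$ exponentials appear in model checking and in satisfiability. Translating into CTL\* and applying a standard procedure therefore achieves the optimal complexity class for both problems at every depth. This answers the closing question of McCabe-Dansted et al. [2013] in the negative.
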